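# On the complexity of recognizing sum graphs and approximating the sum number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sum graph is a graph whose vertices can be labeled with distinct positive integers so that two vertices are adjacent exactly when the sum of their labels is a label. The sum number $\sigma(G)$ is the least number of isolated vertices whose addition turns $G$ into a sum graph. Since Harary introduced these notions in 1990, the sum number has been determined for many graph families, but to our knowledge the complexity of the general problem has remained open. We settle it as follows.

- Recognizing sum graphs is NP-complete. So is recognizing integral sum graphs, where the labels are arbitrary integers.
- Deciding whether a connected graph has sum number $1$ is NP-complete.
- For every $\epsilon>0$, it is NP-hard to approximate the sum number of a connected $n$-vertex graph within a factor of $n^{1-\epsilon}$.

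All three results come from one reduction from Clique. Its main ingredient is a subgraph whose set of labels is essentially forced, even in the presence of many unconstrained vertices.

**Keywords:** Sum graphs; Graph labeling; NP-completeness; Inapproximability

## 1 Introduction

A finite set $S$ of integers defines a graph on $S$, in which distinct $x$ and $y$ are adjacent if $x+y\in S$. Harary [10, 11] introduced these graphs and asked which graphs arise in this way. Such a graph is described by its labels alone, which makes the notion relevant to graph storage [5].

Most known results concern particular families. Every nontrivial tree has sum number $1$ (Ellingham [4]), and $K_n$ has sum number $2n-3$ for $n\ge4$ (Bergstrand et al. [3]). Gould and Rödl [9] showed that the sum number can be quadratic in $n$, and Smyth [15] studied graphs for which it is small. Gallian's survey [8] lists many further families.

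Much less is known about computation. Kratochvíl, Miller and Nguyen [13] proved that labels up to $4^n$ suffice for every $n$-vertex sum graph, which places recognition in NP. Fernau and Gajjar [5] construct labelings with small labels in polynomial time, without minimizing the number of isolated vertices. Abboud et al. [1] proved that recognizing sumsets is NP-complete, but in that problem the numbers are part of the input. We know of no earlier hardness result for recognizing sum graphs.

Formally, a *labeling* of a simple graph $G=(V,E)$ is an injective map $\ell:V\to\mathbb Z$ such that, for distinct $u,v\in V$,
$$uv\in E\iff \ell(u)+\ell(v)\in\ell(V).$$
A graph is an *integral sum graph* if it has a labeling, and a *sum graph* if it has a labeling with positive values. Let $G+tK_1$ denote $G$ with $t$ isolated vertices added. The *sum number* $\sigma(G)$ is the least $t$ for which $G+tK_1$ is a sum graph. The *integral sum number* $\zeta(G)$ is defined likewise, so $\zeta(G)\le\sigma(G)$. The largest label of a positive labeling belongs to an isolated vertex. Hence $\sigma(G)\ge1$ for every connected graph with at least two vertices.

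Our results are the following.

**Theorem 1.** *Recognizing sum graphs and recognizing integral sum graphs are both NP-complete, even for graphs that consist of a connected graph and one isolated vertex.*

**Theorem 2.** *For every fixed $s\ge1$, deciding whether a connected graph $G$ satisfies $\sigma(G)\le s$ is NP-complete.*

**Theorem 3.** *Let $0<\epsilon<1$. Unless $P=NP$, neither $\sigma$ nor $\zeta$ can be approximated in polynomial time within a factor of $n^{1-\epsilon}$ on connected $n$-vertex graphs.*

For membership in NP we use a determinant bound, which covers both kinds of labelings and lowers the base in [13]. It is proved in Appendix B.

**Theorem 4.** *If an $n$-vertex graph has a labeling, then it has one with the same signs and with all absolute values at most $n^43^{n/2}$.*

Table 1 summarizes the results.

*Table 1: Known and new results*

| Problem | Known | This paper |
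|---|---|---|
| Is $G$ a sum graph? | in NP [13] | NP-complete |
| Is $\sigma(G)=1$? | true for nontrivial trees [4] | NP-complete for connected graphs |
| Approximating $\sigma(G)$ for connected $G$ | factor $O(n^2)$, as one isolated vertex per edge suffices [10] | factor $n^{1-\epsilon}$ is NP-hard |
| Largest label needed | at most $4^n$ [13] | at most $n^43^{n/2}$ |

Encoding a Clique instance by numbers with few additive relations is a standard device; see, e.g., [2]. The obstacle here is that a reduction can output only a graph. An edge states that some label equals a sum, without saying which label. We overcome this by constructing a graph whose labelings must all contain an affine copy of a prescribed set of numbers. The proof uses Freiman's $3k-4$ theorem [6].

## 2 Sum Number of Connected Graphs

**Theorem 5.** *Fix $0<\epsilon<1$. From a graph $H$ on $m$ vertices and an integer $2\le k\le m$, one can construct in polynomial time a connected graph $G$ on $n$ vertices with the following properties.*

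- *If $H$ has a clique of size $k$, then $\sigma(G)=1$.*
- *Otherwise, $\zeta(G)>n^{1-\epsilon}$.*

Clique is NP-hard [12] and $\zeta\le\sigma$, so Theorem 5 implies Theorem 3. In the first case $G+K_1$ is a sum graph, and in the second it is not even an integral sum graph. This gives the hardness in Theorem 1. Our construction has $n\ge m$, so $n^{1-\epsilon}>s$ for all large $m$, which gives the hardness in Theorem 2. Membership in NP follows from Theorem 4. The rest of this section proves Theorem 5.

Throughout, $[a,b]$ denotes the set of integers from $a$ to $b$. A *restricted sum* of a set is a sum of two distinct elements of it.

### 2.1 Overview of the reduction

Apart from one connecting vertex, $G$ has three kinds of vertices: *ruler* vertices, *tape* vertices and *clique* vertices. We show that, after rescaling, every labeling with few additional isolated vertices satisfies three conditions.

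**[1.]** The ruler vertices, with two exceptions, carry the labels $2,3,\dots,N-1$.

**[2.]** The tape vertices, with two exceptions, carry a translate of a prescribed periodic set. One period of this set encodes $H$.

**[3.]** The sums of the labels of clique vertices lie mostly on the tape.

There are $kq$ clique vertices, and the tape has room for only about $q$ of them in any one residue class modulo the period. So $k$ residue classes must be heavily used, and these will give a clique of $H$.

**Technical Part.** The ruler is the graph of the set $[1,N]$, which already appears in Harary's work [11]. It has so many edges that its labels must be close to an arithmetic progression. Counting neighbors then determines the labels of its middle vertices up to a common shift.

Each tape vertex is adjacent to the ruler vertices that measure its distance to the next two tape labels. These measurements overlap. The overlaps force the shift to be zero and allow the tape to be reassembled in only one way.

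**Defining the offsets $e_j$.** Let $V(H)=[1,m]$, and put
$$a_u=3\big(u+(2m+1)u^2\big)\quad(u\in[1,m]),\qquad p=2a_m+3.$$
The sum $a_u+a_v$ determines $u+v$ and $u^2+v^2$, and hence the multiset $\{u,v\}$. For $j\in[0,p-1]$, define a multiset $P_j$ of two *symbols* by
$$P_j=\begin{cases}\{u,v\}&\text{if } j=a_u+a_v,\text{ where }u=v\text{ or }uv\in E(H),\\ \{m+1+j,\;m+1+j\}&\text{otherwise.}\end{cases}$$
These multisets are distinct. If $3\nmid j$, then the symbol of $P_j$ occurs in no other $P_{j'}$.

Let $M=5(m+p)^4$, and give each symbol $s\in[1,m+p]$ the value
$$\beta_s=s+s^2M+s^3M^2+s^4M^3.$$
The base-$M$ digits of a sum of four values are the first four power sums of the symbols. By Newton's identities, the sum therefore determines the multiset of the four symbols.

Let $e_j$ be the sum of the two values of $P_j$. Extend $P_j$ and $e_j$ to all $j\ge0$ with period $p$.

**Lemma 1.**

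*(a) The differences $e_{j+1}-e_j$, for $j\in[0,p-1]$, are distinct.*

*(b) Suppose $2e_j=e_{j'}+e_{j''}$ with $j,j',j''\in[0,p-1]$. Then either $j=j'=j''$, or $j'=2a_u$ and $j''=2a_v$ for an edge $uv$ of $H$.*

*Proof.* (a) Equal differences at $j$ and $j'$ give the multiset identity $P_{j+1}+P_{j'}=P_{j'+1}+P_j$. One of $j$ and $j+1$ is not divisible by $3$. Its symbol must occur on both sides, which forces $j=j'$.

(b) We have $P_j+P_j=P_{j'}+P_{j''}$. If $P_{j'}=P_j$, all three indices agree. Otherwise $P_j=\{u,v\}$ with $u\ne v$, and the other two multisets are $\{u,u\}$ and $\{v,v\}$. By construction, $uv$ is then an edge. ∎

### 2.2 Construction of the Graph

Set
$$B=\max\{p,e_0,\dots,e_{p-1}\},\qquad q=(10^5B)^{\lceil2/\epsilon\rceil},\qquad N=10^8Bq,$$
$$\Lambda=3N/8,\qquad L=p\Lambda,\qquad R=2pq.$$
For fixed $\epsilon$, these are integers bounded by a polynomial in $m$. Note that $0<e_j\le N/100$ and $L>N$.

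Define the tape positions and their gaps by
$$\varphi_j=\Lambda j+e_j\quad(0\le j\le R),\qquad \varphi_{R+1}=\varphi_{R-1}+N,\qquad \gamma_j=\varphi_{j+1}-\varphi_j\quad(0\le j\le R).$$

**Observation.**

1. For $j\le R-1$ we have $\gamma_j\in[0.365N,0.385N]$. By Lemma 1(a), two of these gaps are equal exactly when their indices agree modulo $p$.
2. For $j\le R-2$ we have $\gamma_j+\gamma_{j+1}\in[0.74N,0.76N]$.
3. We have $\gamma_{R-1}+\gamma_R=N$ and $\gamma_R\in[0.615N,0.635N]$.
4. Any three consecutive gaps add up to more than $N$.

The graph $G$ has the following vertices and edges.

*Ruler vertices:* $1,\dots,N$. Distinct $i$ and $j$ are adjacent exactly when $i+j\le N$.

*Tape vertices:* $f_0,\dots,f_{R+1}$. For $j\le R$, the vertex $f_j$ is adjacent to the ruler vertex $\gamma_j$. For $j\le R-1$, it is also adjacent to the ruler vertex $\gamma_j+\gamma_{j+1}$.

*Clique vertices:* $kq$ pairwise adjacent vertices. One distinguished clique vertex is also adjacent to $f_R$ and $f_{R+1}$.

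*Connecting vertex:* one vertex $z$, adjacent to the ruler vertex $\gamma_R$.

The number of vertices is $n=N+R+kq+3\le2N$.

The graph is connected. The ruler vertex $1$ is adjacent to $2,\dots,N-1$, and each of $f_0,\dots,f_R,z$ has a neighbor among these. The vertex $N$ is adjacent to $f_{R-1}$. The distinguished vertex joins the clique and $f_{R+1}$ to $f_R$.

### 2.3 Clique to Labeling

Let $K$ be a clique of size $k$ in $H$. Put $Q=(R+2)N$ and $T=10Q$, and label $G+K_1$ as follows.

- The ruler vertex $i$ gets the label $i$.
- The clique vertices get the labels $T+\Lambda(a_u+hp)+\beta_u$, for $u\in K$ and $h\in[0,q-1]$. The largest of these, $x^*$, goes to the distinguished vertex.
- The tape vertex $f_j$ gets $2T+\varphi_j$.
- The vertex $z$ gets $x^*+2T+\varphi_R$, and the isolated vertex gets $x^*+2T+\varphi_{R+1}$.

Call these four groups *levels* $0,1,2,3$. The labels of level $i$ lie in $[iT,iT+2Q]$. Hence the sum of labels of levels $i$ and $i'$ can only equal a label of level $i+i'$.

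The numbers $a_u+hp$ are distinct multiples of $3$. So any two clique labels differ by at least $3\Lambda-N/100>N$. In particular, all labels are distinct.

It remains to check the pairs of levels with sum at most $3$.

- *Levels 0 and 0.* The sum $i+j$ is a label exactly when $i+j\le N$.
- *Levels 0 and 1.* There is no edge, because clique labels are more than $N$ apart.
- *Levels 0 and 2.* The vertex $f_j$ is adjacent to those $\varphi_{j'}-\varphi_j$ that lie in $[1,N]$. By the Observation, these are its prescribed ruler neighbors.
- *Levels 0 and 3.* The two labels of level $3$ differ by $\gamma_R$. This gives the edge at $z$ and no other.
- *Levels 1 and 1.* As $K$ is a clique, the labels for $(u,h)$ and $(v,h')$ add up to $2T+\varphi_j$ with $j=a_u+a_v+(h+h')p<R$. So all these edges are present.
- *Levels 1 and 2.* Suppose $x+\varphi_j=x^*+\varphi_{j'}$ with $j'\in\{R,R+1\}$. Then $0\le x^*-x\le\gamma_R<N$, so $x=x^*$ and $j=j'$.

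Thus $G+K_1$ is a sum graph, and $\sigma(G)=1$.

### 2.4 Labeling to Clique

Assume that $H$ has no clique of size $k$, and let $\ell$ be a labeling of $G+tK_1$ with label set $S$. We prove that
$$t\ge \frac q{6B}.\tag{1}$$
This suffices. Indeed, $n\le2\cdot10^8Bq$ and $n^\epsilon\ge q^\epsilon\ge10^{10}B^2$, so (1) gives $t\ge n/(1.2\cdot10^9B^2)>n^{1-\epsilon}$.

We may assume $t\le q$. Put
$$r=5pq,\qquad \eta=N/1000,$$
so that $N\ge10^7r$ and $\eta\ge10^4r$. There are at most $r$ non-ruler vertices, and each has degree at most $2r$. The degree of the ruler vertex $i$ differs from $N-i$ by at most $r$.

Multiplying all labels by a nonzero constant preserves the adjacency rule. We will do so, and therefore allow rational labels. No label is $0$, since no vertex is adjacent to all the others.

The following consequence of Freiman's theorem is proved in Appendix A. Sharper results on restricted sums are known [7, 14].

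**Lemma 2.** *A finite set $A$ of at least two numbers has at least $2|A|-3$ restricted sums. If $A\subseteq\mathbb Z$ has at most $2|A|-3+\rho$ restricted sums and $|A|\ge4\rho+5$, then $A$ lies in an arithmetic progression with at most $|A|+4\rho+2$ terms.*

We first locate the ruler labels approximately.

**Lemma 3.** *After multiplying all labels by a suitable nonzero rational number, the following hold.*

*(a) $|S\,\triangle\,[1,N]|\le\eta$.*

*(b) Every ruler vertex $i\le0.95N$ has an integer label with $|\ell(i)-i|\le\eta$.*

*(c) Every integer $x\in S$ with $|x|\le0.9N$ is the label of a ruler vertex $i\le0.95N$.*

*Proof.* The ruler vertices $1,\dots,N/2$ are pairwise adjacent. So their label set $A$ has at most $|S|\le N+r$ restricted sums. Apply Lemma 2 with $\rho=r+3$, and divide all labels by the difference of the progression. Then $A\subseteq\alpha+[0,N/2+5r]$ for some rational $\alpha$.

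The set $A$ has at least $N-3$ restricted sums. They all lie in $S$ and in $2\alpha+[1,N+10r]$. For $I=2\alpha+[1,N]$ this gives
$$|I\setminus S|\le11r,\qquad |S\setminus I|\le12r.$$

The degree of the vertex with label $x$ is the number of $y\in S\setminus\{x\}$ with $x+y\in S$. Replacing $S$ by $I$ in this count shows that
$$|\deg(x)-D(x)|\le47r,\qquad\text{where }D(x)=\begin{cases}\max\{0,N-|x|\}&x\in\mathbb Z,\\0&x\notin\mathbb Z.\end{cases}\tag{2}$$
An integer label with $|x|\le0.9N$ thus has degree at least $0.1N-47r$, which proves (c). Also by (2), every ruler vertex $i\le0.95N$ has an integer label with
$$\big||\ell(i)|-i\big|\le48r.\tag{3}$$

Among the first $13r$ ruler vertices, one has its label in $I$. By (3), $I$ therefore consists of integers and contains a number of absolute value at most $61r$. Among the last $13r$ ruler vertices, one also has its label in $I$. Its degree is at most $14r$, so by (2) this label has absolute value at least $N-61r$. Negating all labels (and $I$) if necessary, we may take it to be positive.

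Now $I$ is a translate of $[1,N]$ by at most $61r$. Hence $|S\triangle[1,N]|\le23r+122r\le150r$, which proves (a).

For (b), suppose that $i\le0.95N$ and $\ell(i)=-h$ with $h\ge1000r$. By (3), $i\ge952r$ and $h\le0.96N$. For each of the $500r$ largest integers $y\le N$, both $y$ and $y-h$ lie in $[1,N]$. For at least $200r$ of them, both lie in $S$, and then $y$ labels a neighbor of $i$. One of these neighbors is a ruler vertex $j$. By (2) its degree is at most $547r$, so $j\ge N-548r$. Then $i+j>N$, a contradiction.

Hence $\ell(i)>-1000r$, and (3) gives $|\ell(i)-i|\le2048r\le\eta$. ∎

We keep this scaling from now on. Let
$$U=[0.3N,0.45N]\cup[0.6N,0.8N].$$

**Lemma 4.**

*(a) An integer $h\in[0.1N,1.76N]$ belongs to $S$ if $h\le N-2\eta$, and does not belong to $S$ if $h>N+2\eta$.*

*(b) There is an integer $c$ with $|c|\le\eta$ such that $\ell(i)=i+c$ for all $i\in U$.*

*Proof.* (a) There are at least $0.01N>\eta$ pairs $x<y$ in $[1,0.9N]$ with $x+y=h$, and these pairs are disjoint. By Lemma 3, one of them consists of the labels of ruler vertices $i,j$ with $|i+j-h|\le2\eta$. Now $h\in S$ if and only if $i+j\le N$.

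(b) By (a) and Lemma 3(c), every element of $J=[0.1N,0.9N]$ labels a ruler vertex. Let $J^*$ be the set of these vertices. By Lemma 3(b), $J^*\supseteq[0.11N,0.89N]$. Define
$$\nu(x)=|S\cap(x+J)|,\qquad \mu(i)=|\{j\in J^*:i+j\le N\}|.$$
For $x\in[0.29N,0.81N]$, part (a) gives $x+0.1N\in S$ and $x+0.9N+1\notin S$. Thus $\nu(x)=c_1-x$ on this range, for a constant $c_1$. Similarly, $\mu(i)=c_2-i$ for $i\in[0.3N,0.8N]$, because $J^*\supseteq[0.2N,0.7N]$.

Let $i\in U$ and $x=\ell(i)$. Both $\nu(x)$ and $\mu(i)$ count the neighbors of $i$ in $J^*$. In addition, $\nu(x)$ counts $i$ itself if $2x\in S$, and $\mu(i)$ counts $i$ itself if $2i\le N$. By (a), both conditions hold when $i\le0.45N$, and both fail when $i\ge0.6N$. Hence $\nu(x)=\mu(i)$, so $x=i+c_1-c_2$. Lemma 3(b) gives the bound on $c$. ∎

Next we recover the tape.

**Lemma 5.** *We have $c=0$. Moreover, for some rational $\tau$, the set of labels of $f_0,\dots,f_{R-1}$ is*
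$$\Phi=\tau+\{\varphi_0,\dots,\varphi_{R-1}\}.$$

*Proof.* Let $j\le R-2$ and $y=\ell(f_j)$. Both neighbors of $f_j$ lie in $U$. Therefore
$$y'=y+\gamma_j+c\in S\qquad\text{and}\qquad y'+\gamma_{j+1}\in S.$$
Let $v$ be the vertex with label $y'$. The ruler vertex $w=\gamma_{j+1}-c$ lies in $[0.36N,0.39N]\subseteq U$, so its label is $\gamma_{j+1}$. Hence $v$ is equal or adjacent to $w$.

Suppose $v$ is a ruler vertex. Then $v\le0.7N$, so $y'\in[-\eta,0.7N+\eta]$ by Lemma 3(b). It follows that $y$ is an integer with $|y|\le0.9N$. This contradicts Lemma 3(c), since $y$ labels a tape vertex.

So $v$ is a non-ruler neighbor of $w$. By the Observation, $v=f_{j'}$ for some $j'\le R-1$ with
$$\gamma_{j'}=\gamma_{j+1}-c.$$
As $j$ ranges over $[0,R-2]$, the gap $\gamma_{j+1}$ takes every value in $\{\gamma_0,\dots,\gamma_{p-1}\}$. This finite set is thus closed under subtracting $c$, and so $c=0$.

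Call $f_{j'}$ the *successor* of $f_j$. We have shown that
$$j'\equiv j+1\pmod p,\qquad \ell(f_{j'})=\ell(f_j)+\gamma_j.$$
Two vertices with the same successor have congruent indices and hence equal labels, so they coincide. Labels increase along successors, so there are no cycles. Among $f_0,\dots,f_{R-1}$, only $f_{R-1}$ has not been given a successor. These vertices therefore form a single successor path, which ends at $f_{R-1}$.

Read backwards, the indices on this path are congruent to $R-1,R-2,\dots,0$ modulo $p$. The differences between consecutive labels are thus $\gamma_{R-2},\dots,\gamma_0$, as required. ∎

**Lemma 6.** *Every element of $[2,N-1]$ is the label of a ruler vertex.*

*Proof.* We now have $\ell(i)=i$ on $U$. Every integer in $[0.9N,1.25N]$ is a sum of one element from each interval of $U$. Together with Lemma 4(a), this gives
$$S\cap[0.1N,1.76N]=[0.1N,N].$$

Call a ruler vertex $i$ *low* if $i<0.3N$. A low vertex has only ruler neighbors. Its label lies in $[-\eta,0.3N-1]$, by Lemma 3(b) and because the labels in $U$ are taken.

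Let $J'=[0.3N,N-1]$. A low vertex with label at most $1$ is adjacent to all $0.7N$ vertices with labels in $J'$. Such a low vertex exists, since there are $0.3N-1$ low vertices and only $0.3N-2$ integers in $[2,0.3N-1]$. So all labels in $J'$ belong to ruler vertices, and these are not low.

A low vertex $i\ge2$ has only $0.7N+1-i<0.7N$ neighbors that are not low. Its label is therefore at least $2$. Hence the vertices $2,\dots,0.3N-1$ carry all the labels in $[2,0.3N-1]$. ∎

Let $X$ be the set of labels of the clique vertices. By Lemmas 5 and 6,
$$S=[2,N-1]\;\cup\;\Phi\;\cup\;X\;\cup\;W,\qquad |W|=t+5.\tag{4}$$
Here $W$ holds the labels of two ruler vertices, of $f_R$, $f_{R+1}$ and $z$, and of the isolated vertices. Every restricted sum of $X$ lies in $S$.

By a *class* we mean an element of $\mathbb Q/L\mathbb Z$. The set $\Phi$ meets exactly $p$ classes, and has $2q$ elements in each. Put $\theta=t+200$.

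**Lemma 7.**

*(a) For each $x_0\in X$, at most $\theta$ elements $x\in X\setminus\{x_0\}$ satisfy $x_0+x\notin\Phi$.*

*(b) Each class contains at most $\theta$ restricted sums of $X$ that are not in $\Phi$.*

*Proof.* We first show that at most $190$ restricted sums of $X$ lie in $X$. Suppose $x+x'=x''$, where $x,x',x''\in X$ and $x\ne x'$. For $y\in X\setminus\{x,x''\}$, both $y+x$ and $(y+x)+x'=y+x''$ lie in $S$. So the vertex labeled $y+x$ is equal or adjacent to the vertex labeled $x'$. It is therefore a clique vertex, $f_R$ or $f_{R+1}$. Thus $y+x\in X$ for all but at most four $y\in X$.

If $x>0$, one of the five largest elements of $X$ is mapped into $X$ by adding $x$. So $x$ is one of the at most ten positive differences of these five elements. Symmetrically, there are at most ten possible values with $x<0$. The same applies to $x'$, so there are at most $\binom{20}2=190$ possible values of $x''$.

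By (4), it remains to show in each part that at most two of the sums lie in $[2,N-1]$.

In (a), three such sums would give two elements of $X$ whose difference lies in $[2,N-1]$. By Lemma 6, the smaller one would then be adjacent to a ruler vertex, which is false.

In (b), a class contains at most one element of $[2,N-1]$, because $L>N$. ∎

Call a class *heavy* if it contains at least $\theta+2$ elements of $X$.

**Lemma 8.** *There are at most $k-1$ heavy classes, and each contains at most $q+\theta$ elements of $X$.*

*Proof.* Let $C$ and $C'$ be heavy classes, possibly equal. The class $C+C'$ contains at least $\theta+1$ restricted sums of $X$, so it meets $\Phi$ by Lemma 7(b). Hence there is a unique $j(C,C')\in[0,p-1]$ with
$$\tau+\varphi_{j(C,C')}\in C+C'.$$

Now let $C\ne C'$, and write $j=j(C,C')$, $j'=j(C,C)$ and $j''=j(C',C')$. Then $j\ne j'$ and
$$2\varphi_j\equiv\varphi_{j'}+\varphi_{j''}\pmod L.$$
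Reducing modulo $\Lambda$ gives $2e_j\equiv e_{j'}+e_{j''}$. Both sides lie between $0$ and $N/50<\Lambda$, so they are equal. By Lemma 1(b), $j(C,C)=2a_u$ and $j(C',C')=2a_v$ for an edge $uv$ of $H$.

The vertex $u$ depends only on $C$. Thus $k$ heavy classes would give a clique of size $k$ in $H$.

Finally, suppose a heavy class $C$ contains $s$ elements of $X$. By Lemma 2 they have at least $2s-3$ restricted sums, all in $C+C$. Lemma 7(b) gives $2s-3\le2q+\theta$, so $s\le q+\theta$. ∎

We can now count the elements of $X$. Fix $x_0\in X$. By Lemma 7(a), all but at most $\theta+1$ elements of $X$ lie in the $p$ classes that meet $\Phi-x_0$. A class that is not heavy contains at most $\theta+1$ elements of $X$. With Lemma 8, we obtain
$$kq\le(k-1)(q+\theta)+p(\theta+1)+\theta+1.$$
Since $k\le p$, this gives $q\le3p\theta$. Therefore
$$t=\theta-200\ge\frac q{3B}-200\ge\frac q{6B}.$$
This is (1), and the proof of Theorem 5 is complete.

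**Remark.** The proof uses the order of the labels and an inverse theorem over the integers. It does not cover mod sum graphs, whose labels lie in a finite cyclic group. It also leaves open where the best polynomial-time approximation ratio lies between $n^{1-\epsilon}$ and $O(n^2)$.

## Appendix A. Sets with Few Restricted Sums

We use Freiman's $3k-4$ theorem [6] in the following form.

> If $A$ is a set of $k\ge3$ integers with $|A+A|\le3k-4$, then $A$ is contained in an arithmetic progression with at most $|A+A|-k+1$ terms.

*Proof of Lemma 2.* Let $A=\{x_1<\dots<x_k\}$. The $2k-3$ sums
$$x_1+x_2<x_1+x_3<x_2+x_3<x_2+x_4<\dots<x_{k-1}+x_k$$
prove the first statement. Call these sums *basic*.

Under the hypothesis of the second statement, at most $\rho$ restricted sums are not basic. The sums $x_i+x_{i+3}$ are distinct for distinct $i$, and so are the sums $x_i+x_{i+4}$. Hence, for all but at most $3\rho$ indices $i\in[1,k-4]$, the three sums
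$$x_i+x_{i+3},\qquad x_{i+1}+x_{i+4},\qquad x_i+x_{i+4}$$
are basic. Fix such an $i$.

The first sum lies strictly between $x_i+x_{i+2}$ and $x_{i+1}+x_{i+3}$. The only basic sum there is $x_{i+1}+x_{i+2}$. The same argument applies to the second sum, so
$$x_i+x_{i+3}=x_{i+1}+x_{i+2},\qquad x_{i+1}+x_{i+4}=x_{i+2}+x_{i+3}.$$
The third sum lies strictly between these two values, so
$$x_i+x_{i+4}=x_{i+1}+x_{i+3}.$$
Subtracting the last two equations gives $2x_{i+1}=x_i+x_{i+2}$.

Thus $2x$ is a restricted sum for all but at most $3\rho+4$ elements $x\in A$. It follows that
$$|A+A|\le2k+4\rho+1\le3k-4,$$
and Freiman's theorem gives the required progression. ∎

## Appendix B. Size of the Labels

*Proof of Theorem 4.* Let $\ell$ be a labeling. For each edge $uv$, let $w$ be the vertex with $\ell(w)=\ell(u)+\ell(v)$, and impose the equation $x_u+x_v=x_w$. For each vertex $u$, impose $x_u\ge0$, $x_u\le0$ or $x_u=0$, according to the sign of $\ell(u)$. These constraints define a pointed cone in $\mathbb R^n$ that contains $\ell$.

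Choose generators $y_1,\dots,y_d$ of extreme rays that form a basis of the linear span of the cone. Each extreme ray is determined by $n-1$ independent constraints, and each constraint row has Euclidean norm at most $\sqrt3$. By Cramer's rule and Hadamard's inequality, we may take each $y_i$ to be integral, with entries of absolute value at most $3^{n/2}$.

Consider those linear forms $x_u$, $x_u-x_v$ and $x_u+x_v-x_w$ (with $u\ne v$) that are nonzero at $\ell$. Up to sign there are at most $n^3$ of them, and none vanishes on the whole span. Their product, evaluated at $x=\sum_i\lambda_iy_i$, is a nonzero polynomial in $\lambda$ of degree at most $n^3$. It is therefore nonzero at some $\lambda\in[0,n^3]^d$.

The resulting integer vector $x$ lies in the cone, so it satisfies every edge equation. Since the chosen forms do not vanish at $x$, it has the same signs as $\ell$, is injective, and creates no additional edge. Its entries have absolute value at most $n\cdot n^3\cdot3^{n/2}$. ∎
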